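\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{defn}{Definition}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title{Phase separation and least energy sign-changing solutions for Br\'ezis--Nirenberg type problems: the low dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain, $N\geq4$, and let $\Lambda$ be its first Dirichlet eigenvalue. We study the least energy solutions of the critical system
\[
-\Delta u_i=\lambda_iu_i+\mu_iu_i^{2p-1}+u_i^{p-1}\sum_{j\neq i}\beta_{ij}u_j^p,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\ldots,d,\qquad 2p=\tfrac{2N}{N-2},
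\]
as $\beta_{ij}\to-\infty$. Chen and Zou asked whether all components survive in the limit when $N=4,5$. The answer is negative. On every domain, all components survive for all choices of $\lambda_i\in(0,\Lambda)$ and $\mu_i>0$ if and only if $N\geq6$. In dimensions $4$ and $5$ all components but one may concentrate and disappear. This disproves the phase separation theorem of Tavares, You and Zou in these dimensions.

For the Br\'ezis--Nirenberg problem $-\Delta u=\lambda u+|u|^{2^*-2}u$ with small $\lambda>0$, we show that the energy has no minimizer on the nodal Nehari set in any smooth bounded domain of $\R^4$, nor in a ball of $\R^5$. The known construction of least energy sign-changing solutions therefore fails there. We prove by a different method that such solutions nevertheless exist for $N=4,5$, for every $\lambda\in(0,\Lambda)$ and every $\Omega$. They also exist in the three-dimensional ball for $\lambda<\Lambda$ close to $\Lambda$.
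\end{abstract}

\maketitle

\section{\bf Introduction}

Consider the system of $d\geq2$ equations
\begin{equation}\label{system}
\begin{cases}
-\Delta u_i=\lambda_iu_i+\mu_iu_i^{2p-1}+u_i^{p-1}\sum_{j\neq i}\beta_{ij}u_j^p\quad\text{in }\Omega,\\
u_i\geq0\text{ in }\Omega,\quad u_i=0\text{ on }\partial\Omega,\qquad i=1,\ldots,d,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded connected open set and $2p=2^*=2N/(N-2)$. Its solutions are standing waves of coupled Gross--Pitaevskii equations, and a negative $\beta_{ij}$ models repulsion between the components $i$ and $j$. We denote by $\Lambda$ the first eigenvalue of $-\Delta$ in $H^1_0(\Omega)$ and assume that
\begin{equation}\label{H}
0<\lambda_i<\Lambda,\qquad \mu_i>0,\qquad \beta_{ij}=\beta_{ji}<0\quad(i\neq j).\tag{H}
\end{equation}
(Our $\lambda_i$ have the opposite sign to those in \cite{CZ1,CZ2,TYZ}.) When the repulsion is strong, \eqref{system} is closely tied to the sign-changing solutions of the Br\'ezis--Nirenberg problem \cite{BN}
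\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{2^*-2}u,\qquad u\in H^1_0(\Omega),\qquad 0<\lambda<\Lambda .
\end{equation}
Set $\|u\|_\lambda^2:=\int_\Omega(|\nabla u|^2-\lambda u^2)$ and $u^\pm:=\max\{\pm u,0\}$. The functionals of the two problems are
\[
J(\mathbf u):=\frac12\sum_i\|u_i\|_{\lambda_i}^2-\frac1{2p}\int_\Omega\Big(\sum_i\mu_i|u_i|^{2p}+\sum_{i\neq j}\beta_{ij}|u_i|^p|u_j|^p\Big),\qquad
I(u):=\frac12\|u\|_\lambda^2-\frac1{2^*}\int_\Omega|u|^{2^*},
\]
and the corresponding Nehari-type sets are
\[
\mathcal N:=\{\mathbf u:\ u_i\neq0,\ \partial_iJ(\mathbf u)u_i=0\ \ \forall i\},\qquad
\mathcal M:=\{u:\ u^\pm\neq0,\ I'(u)u^\pm=0\}.
\]

\begin{defn}
A \emph{least energy solution} of \eqref{system} is a solution which minimizes $J$ on $\mathcal N$. A \emph{least energy sign-changing solution} of \eqref{BN} is a sign-changing solution which achieves
\[
c_{\rm sc}:=\inf\{I(u):\ u\text{ is a sign-changing solution of \eqref{BN}}\}.
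\]
The \emph{nodal Nehari level} is $c_{\rm nod}:=\inf_{\mathcal M}I$. Clearly $c_{\rm nod}\leq c_{\rm sc}$.
\end{defn}

We recall what is known. Under \eqref{H} and for $N\geq4$, least energy solutions of \eqref{system} exist; see \cite{CZ1,CZ2} for $d=2$ and \cite{CS} for any $d$. (For $N\geq5$ their components may vanish on open sets \cite{TVY}, so we do not ask for strict positivity.) For $d=2$, Chen and Zou \cite{CZ1,CZ2} described their limit as $\beta_{12}\to-\infty$. Either both components converge strongly and separate, or one of them converges weakly to zero. They excluded the second alternative for $N\geq6$, and asked whether it can also be excluded for $N=4,5$ \cite[Remark 1.4(i)]{CZ2}. For more components, separation was proved by Wu \cite{Wu} when $N\geq9$.

The scalar problem has a parallel history. For $N\geq6$ the level $c_{\rm nod}$ is achieved, so that $c_{\rm nod}=c_{\rm sc}$ \cite{CSS,CZ2}. Roselli and Willem \cite{RW} proved the same for $N=5$ and $\lambda$ close to $\Lambda$. Some kinds of sign-changing solutions are known not to exist in low dimensions for small $\lambda$, namely radial ones \cite{ABP} and bubble towers \cite{IP}. For $\lambda\geq\Lambda$, where every nontrivial solution changes sign, we refer to \cite{SWW,CP2,HLWW}.

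The remaining cases were addressed by Tavares, You and Zou \cite{TYZ}. They state that no component is lost in the limit for any $N\geq4$, and deduce that $c_{\rm nod}$ is achieved for all $N\geq4$ and $\lambda\in(0,\Lambda)$. The latter statement has since been quoted as the source for least energy sign-changing solutions in dimensions $4$ and $5$; see \cite{CP,HLWW}. We show that both statements are false in these two dimensions. We then prove that least energy sign-changing solutions do exist, although in general they lie strictly above the level $c_{\rm nod}$.

\subsection{Main results}

Let $S$ be the best Sobolev constant and let $c_0$ be the ground state level of \eqref{BN}. The energies of a bubble are
\[
\ell:=\frac1NS^{N/2},\qquad l_i:=\mu_i^{-\frac{N-2}2}\ell .
\]

\begin{thm}\label{thm:separation}
Let $N\geq4$ and assume \eqref{H}. Let $\mathbf u^n$ be least energy solutions of \eqref{system} with coefficients $\beta_{ij}^n\to-\infty$ for all $i\neq j$. Up to a subsequence $\mathbf u^n\rightharpoonup\mathbf u^\infty$, and $u_i^\infty u_j^\infty\equiv0$ for $i\neq j$. Let $K:=\{i:u_i^\infty\neq0\}$ be the set of surviving components. Then $u_i^n\to u_i^\infty$ strongly in $H^1_0(\Omega)$ for $i\in K$, while $\frac1N\|u_i^n\|_{\lambda_i}^2\to l_i$ for $i\notin K$. Moreover:
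\begin{enumerate}
\item If $N\geq6$, then $K=\{1,\ldots,d\}$.
\item If $N=4$ or $N=5$, there is $\bar\lambda=\bar\lambda(\Omega,\lambda_1,\mu_1,\ldots,\mu_d)>0$ such that $K=\{1\}$ whenever $\lambda_2,\ldots,\lambda_d<\bar\lambda$.
\item If $N=4$, or if $N=5$ and $\Omega$ is a ball, there is $\bar\lambda=\bar\lambda(\Omega,\mu_1,\ldots,\mu_d)>0$ such that $K$ has exactly one element whenever $\lambda_1,\ldots,\lambda_d<\bar\lambda$.
\end{enumerate}
In cases (2) and (3) the surviving component is a ground state of $-\Delta u=\lambda_iu+\mu_iu^{2^*-1}$ in $\Omega$.
\end{thm}

Thus the question of Chen and Zou has a negative answer on every domain, and $N=6$ is the exact threshold for any number of components. Case (3) includes the symmetric system $\lambda_i\equiv\lambda$, $\mu_i\equiv\mu$. For $N=5$ the assumption on $\Omega$ in (3) cannot be weakened to convexity; see Remark \ref{rem:long}.

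The threshold has a simple explanation. A component that gives up a region of size $r$ pays at least a multiple of $r^N$. Another component placed in that region gains $r^{2(N-2)/(N-4)}$ with respect to a bubble, and an exponentially small amount if $N=4$. For small $r$ the exchange is profitable only if $2(N-2)/(N-4)<N$, that is, if $N\geq6$.

\begin{thm}\label{thm:nehari}
Let $N=4$, or let $N=5$ and $\Omega$ be a ball. There is $\bar\lambda(\Omega)>0$ such that, for $0<\lambda<\bar\lambda(\Omega)$,
\[
c_{\rm nod}=c_0+\ell\qquad\text{and}\qquad c_{\rm nod}\text{ is not achieved.}
\]
\end{thm}

A related phenomenon was found by Premoselli and V\'etois \cite{PV} for the second conformal eigenvalue near the round sphere, in dimensions $3$ to $10$.

\begin{remark}\label{rem:TYZ}
In the numbering of the arXiv version of \cite{TYZ}, Theorems \ref{thm:separation} and \ref{thm:nehari} contradict Theorem 1.7, Corollary 1.9 and Theorem 1.11 when $N=4,5$. The gap lies in Theorem 2.6 there, which asserts an energy gain $\delta>0$ independent of the competition coefficients. The bubble used to obtain it is placed in a ball whose radius tends to zero as $|\beta_{ij}|\to\infty$, and the gain tends to zero with it. This does not affect the existence of least energy solutions for fixed coefficients.
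\end{remark}

Theorem \ref{thm:nehari} reopens the problem of the existence of least energy sign-changing solutions in dimensions $4$ and $5$. Our last result solves it.

\begin{thm}\label{thm:existence}
Let $0<\lambda<\Lambda$.
\begin{enumerate}
\item If $N=4$ or $N=5$, then \eqref{BN} has a least energy sign-changing solution, and $c_{\rm sc}<2\ell$.
\item If $N=3$, then \eqref{BN} has a least energy sign-changing solution provided that $c_{\rm sc}<2\ell$. This holds if $\Omega$ is a ball and $\lambda$ is close enough to $\Lambda$.
\end{enumerate}
\end{thm}

In the situation of Theorem \ref{thm:nehari} we therefore have
\[
c_{\rm nod}=c_0+\ell<c_{\rm sc}<2\ell .
\]
For $N=3$ and $\lambda<\Lambda$, the existence of least energy sign-changing solutions is mentioned as an open problem in \cite{CP}; part (2) is a partial answer.

Between $c_0+\ell$ and $2\ell$ the Palais--Smale condition fails at every level $I(u_0)+\ell$ with $u_0$ a positive solution, and we have no control on these levels. To avoid them we add to the functional a logarithmic penalization, which tends to $-\infty$ when $u^+$ or $u^-$ concentrates. This introduces absorption terms in the equation. A compactness result, Proposition \ref{prop:compact}, shows that these terms vanish at the critical points we find. The closest earlier result is due to Cheikh Ali and Premoselli \cite{CP}, who proved compactness of sign-changing solutions for $3\leq N\leq5$ at the level $c_0+\ell$, for general potentials. Like them, we rely on a Pohozaev identity. We need all levels below $2\ell$ and the additional terms, and we give an independent proof.

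\smallbreak
\noindent\textbf{Open questions.} Is the set of $\lambda$ for which $c_{\rm nod}$ is achieved an interval? What is the Morse index of the solutions of Theorem \ref{thm:existence}? For $N=3$, is $c_{\rm sc}$ achieved when it is finite and at least $2\ell$?

\subsection{Structure of the paper}
Section \ref{sec2} contains the energy estimates for segregated functions and the proof of Theorem \ref{thm:nehari}. In Section \ref{sec3} we pass to the limit in \eqref{system} and prove Theorem \ref{thm:separation}. Section \ref{sec4}, which is independent of the previous two, contains the proof of Theorem \ref{thm:existence}.

\subsection{Further notation}
\begin{itemize}
\item $|\cdot|_r$ is the $L^r$ norm and $B$ is the unit ball. Functions in $H^1_0(\Omega)$ are extended by zero. The letters $c,C$ denote positive constants independent of the index $n$ of the sequences at hand; this index is often omitted.
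\item $\delta(x):=\operatorname{dist}(x,\partial\Omega)$, and $\nu$ is the outer unit normal.
\item $Q_\lambda(u):=\|u\|_\lambda^2/|u|_{2^*}^2$, $S_\lambda:=\inf_{H^1_0(\Omega)\setminus\{0\}}Q_\lambda$ and $g(\lambda):=S-S_\lambda$. We write $g_B$ for the function $g$ of the unit ball, defined for all $\lambda>0$. For $N\geq4$ we have $g>0$ on every domain \cite{BN}.
\item $G$ is the Dirichlet Green function of $-\Delta$, and $\mathcal Gf:=\int_\Omega G(\cdot,y)f(y)\,dy$. By \cite{Z}, $G(x,y)$ is comparable to $|x-y|^{2-N}\min\{1,\delta(x)\delta(y)|x-y|^{-2}\}$. Hence, for $x,y\in\Omega$ and $z\in\partial\Omega$,
\begin{equation}\label{green}
c\,\delta(x)\delta(y)\leq G(x,y)\leq\frac{C\delta(x)}{|x-y|^{N-1}},\qquad
\frac{c\,\delta(y)}{|z-y|^N}\leq-\partial_\nu G(z,y)\leq\frac{C}{|z-y|^{N-1}} .
\end{equation}
\end{itemize}

\section{\bf Energy estimates and proof of Theorem \ref{thm:nehari}}\label{sec2}

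In this section $N\geq4$. We use the following asymptotics, due to Takahashi \cite{T} and to Frank, K\"onig and Kova\v r\'ik \cite[Theorem 1.1]{FKK}. There is $A=A(\Omega)\in(0,\infty)$ such that, as $\lambda\to0^+$,
\begin{equation}\label{asym}
g(\lambda)=\exp\Big(-\frac{A+o(1)}\lambda\Big)\quad\text{if }N=4,\qquad
g(\lambda)=(A+o(1))\,\lambda^{\frac{N-2}{N-4}}\quad\text{if }N\geq5 .
\end{equation}
Since also $g_B(t)\leq Ct$ by H\"older's inequality, we have $g_B(t)\leq Ct^3$ for all $t>0$ when $N=4,5$. By Schwarz symmetrization and scaling, a function with small support gains little:
\begin{equation}\label{small}
S-Q_\lambda(u)\leq g_B(\lambda r^2)\qquad\text{if }\ 0<|\{u\neq0\}|\leq r^N|B| .
\end{equation}

\subsection{The cost of a zero set}

For $u\geq0$ set
\[
Z(u):=\{x\in\Omega:u(x)=0\},\qquad D(u):=\int_\Omega u^{2^*-1}\delta .
\]
The first lemma shows that the cost of vanishing on a set is at least linear in its measure. Its proof starts by completing a square, a device used by Dolbeault and Jankowiak \cite{DJ} for the Sobolev inequality.

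\begin{lemma}\label{lem:cost}
There is $c=c(\Omega)>0$ such that, for $0<\lambda<\Lambda$ and $0\leq u\in H^1_0(\Omega)$ with $|u|_{2^*}=1$,
\[
Q_\lambda(u)-S_\lambda\geq c\,(1-\lambda/\Lambda)^3\,D(u)^2\,|Z(u)| .
\]
\end{lemma}
\begin{proof}[\bf Proof]
Let $w\in H^1_0(\Omega)$ solve $-\Delta w-\lambda w=u^{2^*-1}$. The scalar product of $u$ and $w$ associated with $\|\cdot\|_\lambda$ equals $1$. Moreover $\|w\|_\lambda^2\leq|w|_{2^*}\leq S_\lambda^{-1/2}\|w\|_\lambda$. Therefore
\[
\|u-S_\lambda w\|_\lambda^2=Q_\lambda(u)-2S_\lambda+S_\lambda^2\|w\|_\lambda^2\leq Q_\lambda(u)-S_\lambda .
\]
Since $w\geq0$, \eqref{green} gives $w\geq\mathcal G(u^{2^*-1})\geq cD(u)\delta$. By Hardy's inequality,
\[
\|u-S_\lambda w\|_\lambda^2\geq c\Big(1-\frac\lambda\Lambda\Big)\int_{Z(u)}\frac{S_\lambda^2w^2}{\delta^2}\geq c\Big(1-\frac\lambda\Lambda\Big)S_\lambda^2D(u)^2|Z(u)| .
\]
Finally, $S_\lambda\geq(1-\lambda/\Lambda)S$.
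\end{proof}

When $\lambda$ is small the relevant functions concentrate, and $D(u)$ is small. The next lemma bounds it from below.

\begin{lemma}\label{lem:moment}
Let $N=4$ or $N=5$, $\eta>0$ and $\lambda_n\to0^+$. Suppose that $0\leq u_n\in H^1_0(\Omega)$, $|u_n|_{2^*}=1$ and $S-Q_{\lambda_n}(u_n)\geq\eta\,g(\lambda_n)$. Then, for $n$ large,
\begin{equation}\label{moment}
D(u_n)^2\geq c\,\lambda_n|u_n|_2^2\geq c\,\big(S-Q_{\lambda_n}(u_n)\big).
\end{equation}
If $N=4$, then in addition $|Z(u_n)|\to0$.
\end{lemma}
\begin{proof}[\bf Proof]
Put $T:=|u|_2^2\leq C$. The two terms on the left of
\[
\big(|\nabla u|_2^2-S\big)+\big(S-Q_\lambda(u)\big)=\lambda T
\]
are nonnegative. This gives the second inequality in \eqref{moment}, as well as $\eta g(\lambda)\leq\lambda T$ and $|\nabla u|_2^2-S\leq\lambda T\to0$.

{\bf Step 1.} Let $W_{\eps,x}:=c_N\big(\eps/(\eps^2+|\cdot-x|^2)\big)^{(N-2)/2}$, normalized in $L^{2^*}(\R^N)$. By the Bianchi--Egnell inequality \cite{BE}, the squared distance in $\mathcal D^{1,2}(\R^N)$ from $u$ to the set of multiples of these functions is at most $C(|\nabla u|_2^2-S)$. Hence
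\[
u=\alpha W_{\eps,x}+\phi\quad\text{in }\R^N,\qquad |\phi|_{2^*}^2\leq C\lambda T,
\]
and $\alpha\to1$ because $u\geq0$. Let $r:=\eps+\operatorname{dist}(x,\R^N\setminus\Omega)$. As $\Omega$ is smooth and bounded, $B_{2r}(x)\setminus\Omega$ has measure at least $cr^N$. On this set $|\phi|=\alpha W_{\eps,x}\geq c(\eps/r^2)^{(N-2)/2}$, so $(\eps/r)^{N-2}\leq C\lambda T\to0$. It follows that $x\in\Omega$, $\eps=o(\delta(x))$ and
\begin{equation}\label{dist}
\big(\eps/\delta(x)\big)^{N-2}\leq C\lambda T .
\end{equation}

{\bf Step 2.} We claim that $\lambda T\leq C\eps^{N-2}$. From $T\leq C\int_\Omega W_{\eps,x}^2+C\lambda T$ we get $T\leq C\eps^2$ if $N=5$ and $T\leq C\eps^2|\log\eps|$ if $N=4$. We combine this with $\eta g(\lambda)\leq\lambda T$ and \eqref{asym}. If $N=5$ we find $\lambda^3\leq C\lambda\eps^2$, so $\lambda\leq C\eps$. If $N=4$ we find $e^{-C/\lambda}\leq\eps$, so $\lambda|\log\eps|\leq C$. The claim follows in both cases.

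Now \eqref{dist} gives $\delta(x)\geq c$. Since $|\phi|_{2^*}\to0$, H\"older's inequality on $B_\eps(x)$ yields
\[
D(u)\geq c\int_{B_\eps(x)}u^{2^*-1}\geq c\,\eps^{\frac{N-2}2}\geq c\,(\lambda T)^{1/2},
\]
which proves \eqref{moment}.

{\bf Step 3.} Let $N=4$ and suppose that $|Z(u)|\geq c$ along a subsequence. By Lemma \ref{lem:cost} and \eqref{moment}, there is $\theta\in(0,1)$, independent of $n$, such that $Q_{\lambda'}(u)-S_{\lambda'}\geq\theta\lambda T$ for all $\lambda'\in(0,\lambda]$. Taking $\lambda'=(1-\theta)\lambda$ we obtain $Q_\lambda(u)=Q_{\lambda'}(u)-\theta\lambda T\geq S_{\lambda'}$. Thus $\eta g(\lambda)\leq g((1-\theta)\lambda)$, which contradicts \eqref{asym}.
\end{proof}

\subsection{Comparison of segregated configurations}

For $u\in H^1_0(\Omega)\setminus\{0\}$ define
\[
e_i(u):=\frac1N\mu_i^{-\frac{N-2}2}Q_{\lambda_i}(u)^{\frac N2},\qquad\gamma_i(u):=l_i-e_i(u),\qquad\gamma_i^*:=\sup_u\gamma_i(u)>0,\qquad\gamma^*:=\max_i\gamma_i^* .
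\]
Thus $e_i(u)$ is the energy of the multiple of $u$ lying on the Nehari manifold of the $i$-th uncoupled equation, and $\gamma_i(u)$ is its gain with respect to a bubble. For $K\subseteq\{1,\ldots,d\}$, we call $(u_i)_{i\in K}$ \emph{segregated} if $0\leq u_i\in H^1_0(\Omega)\setminus\{0\}$ and $u_iu_j\equiv0$ for $i\neq j$. Set
\[
\Gamma_K:=\sup\Big\{\sum_{i\in K}\gamma_i(u_i):\ (u_i)_{i\in K}\text{ is segregated}\Big\},\qquad\Gamma_\emptyset:=0,\qquad\Gamma:=\Gamma_{\{1,\ldots,d\}} .
\]
We have
\begin{equation}\label{monotone}
\Gamma_K\leq\Gamma_{K'}\quad\text{if }K\subseteq K';\qquad\text{in particular }\ \Gamma\geq\gamma^*>0 .
\end{equation}
Indeed, points have zero capacity, so a segregated family can be cut off in a small ball with an arbitrarily small loss. That ball then supports a new component with positive gain.

The main estimate of this section says that, in low dimensions, sharing the domain is strictly worse than leaving it to a single component.

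\begin{prop}\label{prop:single}
In cases (2) and (3) of Theorem \ref{thm:separation} one can choose $\bar\lambda>0$ so that
\[
\sum_{i\in K}\gamma_i(u_i)<\gamma^*
\]
for every segregated family $(u_i)_{i\in K}$ with at least two components.
\end{prop}
\begin{proof}[\bf Proof]
Assume the contrary. Then there are parameters $\lambda_i^n$ and segregated families with $|u_i^n|_{2^*}=1$ such that
\begin{equation}\label{contra}
\sum_{i\in K}\gamma_i(u_i)\geq\gamma^* ,
\end{equation}
where $K$ is fixed and has at least two elements. In case (2), $\lambda_1$ is fixed and $\lambda_j^n\to0$ for $j\geq2$. In case (3), $\lambda_j^n\to0$ for all $j$. The numbers $S_{\lambda_i}$ stay away from zero. So, whenever $\gamma_i(u)\geq0$, the quantities $\gamma_i(u)$, $\gamma_i^*$ and $\gamma_i^*-\gamma_i(u)$ are comparable to $S-Q_{\lambda_i}(u)$, $g(\lambda_i)$ and $Q_{\lambda_i}(u)-S_{\lambda_i}$, respectively.

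Passing to a subsequence, the largest term in \eqref{contra} has a fixed index. In case (2) this index is $1$, because $\gamma_j^*\to0$ for $j\geq2$. In case (3) we relabel so that it is $1$. Thus $\gamma_1(u_1)\geq\gamma^*/d$. Let $a:=|Z(u_1)|$. The other components vanish outside $Z(u_1)$, so $a>0$.

We claim that $D(u_1)^2\geq c\gamma^*$. In case (3) this follows from Lemma \ref{lem:moment}. In case (2) we have $\lambda_1|u_1|_2^2\geq S-Q_{\lambda_1}(u_1)\geq c$. As $|u_1|_{2^*}=1$, there is a fixed $s>0$ with $\int_{\{\delta>s\}}u_1^2\geq c$. Since $2^*-1>2$, this gives $D(u_1)\geq c$, and the claim follows.

By Lemma \ref{lem:cost}, \eqref{contra} and \eqref{small},
\begin{equation}\label{balance}
c\,\gamma^*a\leq\gamma^*-\gamma_1(u_1)\leq\sum_{j\in K\setminus\{1\}}\gamma_j(u_j)\leq C\sum_{j\geq2}g_B\big(C\lambda_ja^{2/N}\big).
\end{equation}

{\bf Case (2).} Here $\gamma^*\geq c$. The right-hand side of \eqref{balance} is at most $C\sum_{j\geq2}\lambda_j^3a^{6/N}=o(a)$, because $N\leq5$. This is a contradiction.

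{\bf Case (3), $N=4$.} By Lemma \ref{lem:moment}, $a\to0$. By \eqref{asym}, $\gamma^*\geq ce^{-C/\lambda_j}$ for every $j$. Hence \eqref{balance} and \eqref{asym} give, for $n$ large,
\[
a\leq C\sum_{j\geq2}\exp\Big(\frac C{\lambda_j}-\frac c{\lambda_j\sqrt a}\Big)\leq C\exp\Big(-\frac c{2\sqrt a}\Big).
\]
This is impossible for $a\to0^+$.

{\bf Case (3), $N=5$.} We may assume that $\Omega=B$. Since $\lambda_j^3\leq C\gamma^*$, \eqref{balance} gives $a\leq Ca^{6/5}$, so $a\geq c$. Let $s_i:=|\{u_i>0\}|/|B|$, so that $\sum_{i\in K}s_i\leq1$ and $s_1\leq1-c$. By \eqref{small} and \eqref{asym},
\[
\gamma_i(u_i)\leq(1+o(1))\,\gamma_i^*\,s_i^{6/5}\qquad\text{for }i\in K .
\]
In particular $s_1\geq c$. Now \eqref{contra} yields $1\leq(1+o(1))\big(s_1^{6/5}+(1-s_1)^{6/5}\big)$, which is false for $s_1\in[c,1-c]$ and $n$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nehari}]
Take $d=2$, $\lambda_1=\lambda_2=\lambda$ and $\mu_1=\mu_2=1$, so that $\gamma^*=\ell-c_0$. For $u\in\mathcal M$ we have
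\[
I(u)=2\ell-\gamma_1(u^+)-\gamma_2(u^-).
\]
Conversely, every segregated pair gives an element of $\mathcal M$ after multiplying its components by positive constants. Hence $c_{\rm nod}=2\ell-\Gamma$, and $c_{\rm nod}\leq c_0+\ell$ by \eqref{monotone}. For small $\lambda$, Proposition \ref{prop:single} gives $I(u)>2\ell-\gamma^*=c_0+\ell$ for every $u\in\mathcal M$.
\end{proof}

\section{\bf Asymptotic behavior of least energy solutions: proof of Theorem \ref{thm:separation}}\label{sec3}

\begin{proof}[\bf Proof of Theorem \ref{thm:separation}]
Let $J^n$ and $\mathcal N^n$ correspond to the coefficients $\beta_{ij}^n$.

{\bf Step 1: the limit maximizes the gain.} A segregated family $(v_1,\ldots,v_d)$ can be scaled componentwise to an element of $\mathcal N^n$ with energy $\sum_ie_i(v_i)$. Therefore
\begin{equation}\label{upper}
\frac1N\sum_i\|u_i^n\|_{\lambda_i}^2=J^n(\mathbf u^n)\leq\sum_il_i-\Gamma .
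\end{equation}
Up to a subsequence, $\mathbf u^n\to\mathbf u^\infty$ weakly in $H^1_0$, strongly in $L^2$ and a.e. Testing the $i$-th equation with $u_i^n$ gives $|\beta_{ij}^n|\int_\Omega(u_i^nu_j^n)^p\leq C$. By Fatou's lemma, $u_i^\infty u_j^\infty\equiv0$ for $i\neq j$.

Each $u_i^n$ is a nonnegative weak solution of
\begin{equation}\label{sub}
-\Delta u\leq\lambda_iu+\mu_iu^{2^*-1},
\end{equation}
and so is its weak limit $u_i^\infty$. If $0\leq u\in H^1_0(\Omega)\setminus\{0\}$ satisfies \eqref{sub}, then $\|u\|_{\lambda_i}^2\leq\mu_i|u|_{2^*}^{2^*}$. This implies $|u|_{2^*}\geq c$, and it is equivalent to $\frac1N\|u\|_{\lambda_i}^2\geq e_i(u)$. For $i\notin K$ we have $|u_i^n|_2\to0$, hence $\liminf_ne_i(u_i^n)\geq l_i$. Consequently,
\[
\liminf_nJ^n(\mathbf u^n)\geq\sum_{i\in K}\frac1N\|u_i^\infty\|_{\lambda_i}^2+\sum_{i\notin K}l_i\geq\sum_il_i-\sum_{i\in K}\gamma_i(u_i^\infty)\geq\sum_il_i-\Gamma_K .
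\]
By \eqref{monotone} and \eqref{upper}, all these inequalities are equalities. This proves the convergence statements of the theorem. It also shows that $\|u_i^\infty\|_{\lambda_i}^2=\mu_i|u_i^\infty|_{2^*}^{2^*}$ for $i\in K$, and that
\begin{equation}\label{optimal}
\sum_{i\in K}\gamma_i(u_i^\infty)=\Gamma\geq\gamma^*>0 .
\end{equation}
In particular $K\neq\emptyset$.

{\bf Step 2: cases (2) and (3).} By \eqref{optimal} and Proposition \ref{prop:single}, $K=\{i\}$ for some $i$, and $\gamma_i(u_i^\infty)=\gamma_i^*=\gamma^*$. So $u_i^\infty$ minimizes the energy on the Nehari manifold of its equation, and is a ground state. In case (2) we decrease $\bar\lambda$ so that $\gamma_j^*<\gamma_1^*$ for $j\geq2$. Then $i=1$.

{\bf Step 3: case (1).} Suppose that some $j$ does not belong to $K$. We insert this component near a point $z\in\partial\Omega$; for $d=2$, compare \cite{CZ2}. Let $i\in K$. By \eqref{sub} and the Br\'ezis--Kato argument \cite{BK}, $u_i^\infty$ is bounded, and so $u_i^\infty\leq C\,\mathcal G1\leq C\delta$. Caccioppoli's inequality then gives
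\[
\int_{B_{2r}(z)}\big(|\nabla u_i^\infty|^2+r^{-2}(u_i^\infty)^2\big)\leq Cr^N
\]
for small $r$. Let $0\leq\chi_r\leq1$ vanish on $B_r(z)$ and equal $1$ outside $B_{2r}(z)$, with $|\nabla\chi_r|\leq C/r$. Then $\gamma_i(\chi_ru_i^\infty)\geq\gamma_i(u_i^\infty)-Cr^N$.

The set $\Omega\cap B_r(z)$ contains a ball of radius $r/2$. By \eqref{asym} and scaling, the ground state $v$ of that ball satisfies $\gamma_j(v)\geq cr^{2(N-2)/(N-4)}$. For $N\geq6$ the exponent is at most $4$. Hence, by \eqref{optimal},
\[
\Gamma_{K\cup\{j\}}\geq\Gamma-Cr^N+cr^4>\Gamma
\]
for small $r$. This contradicts \eqref{monotone}.
\end{proof}

\begin{remark}\label{rem:long}
In dimension $5$ the shape of $\Omega$ matters. Let $\Omega_L\subset\R^5$ be a smooth convex domain made of a round cylinder of radius $1$ and length $L$, closed by two fixed caps. By \cite{FKK}, the constant $A(\Omega_L)$ in \eqref{asym} is a dimensional multiple of the inverse square of the minimum of the Robin function. It is nondecreasing in $L$, and it is bounded, by comparison with half-spaces. So for $L$ large we have $2A(\Omega_L)>A(\Omega_{3L})$, and $\Omega_{3L}$ contains two disjoint translates of $\Omega_L$.

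Take $\Omega=\Omega_{3L}$, $d=2$, $\mu_1=\mu_2=1$ and $\lambda_1=\lambda_2=\lambda$ small. Then $\Gamma>\gamma^*$. By \eqref{optimal} both components survive, and $u_1^\infty-u_2^\infty$ achieves $c_{\rm nod}<c_0+\ell$.
\end{remark}

\section{\bf Existence of least energy sign-changing solutions: proof of Theorem \ref{thm:existence}}\label{sec4}

In this section $3\leq N\leq5$ and $\lambda\in(0,\Lambda)$ are fixed. We also fix the subcritical exponent
\[
q:=2^*-\frac1{2(N-2)}\in(2,2^*),\qquad\text{so that }\ (N-2)(q-1)=N+\frac32 .
\]
For $a,b\geq0$ we consider the equation with absorption
\begin{equation}\label{abs}
-\Delta u=\lambda u+|u|^{2^*-2}u-a(u^+)^{q-1}+b(u^-)^{q-1},\qquad u\in H^1_0(\Omega).
\end{equation}
Its weak solutions belong to $C^2(\overline\Omega)$. By Kato's inequality, $u^+$ and $u^-$ both satisfy
\begin{equation}\label{kato}
-\Delta v\leq\lambda v+v^{2^*-1}\qquad\text{in }\Omega .
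\end{equation}

\subsection{No loss of a sign below the two-bubble level}

\begin{prop}\label{prop:compact}
Let $u_n$ be sign-changing solutions of \eqref{abs} with coefficients $a_n,b_n\geq0$. Assume that
\begin{equation}\label{hyp}
\limsup_n\int_\Omega|u_n|^{2^*}<2S^{N/2}\qquad\text{and}\qquad a_n|u_n^+|_q^q+b_n|u_n^-|_q^q\to0 .
\end{equation}
Then $\liminf_n|u_n^+|_q>0$ and $\liminf_n|u_n^-|_q>0$.
\end{prop}
\begin{proof}[\bf Proof]
Write $w:=u_n^+$ and $v:=u_n^-$. Arguing by contradiction, and replacing $u_n$ by $-u_n$ if necessary, we assume that $|v|_q\to0$. By \eqref{kato}, $\|v\|_\lambda^2\leq|v|_{2^*}^{2^*}$ and $\|w\|_\lambda^2\leq|w|_{2^*}^{2^*}$. So $u_n$ is bounded in $H^1_0(\Omega)$, and $|v|_{2^*},|w|_{2^*}\geq c$. Since $|v|_2\to0$, Sobolev's inequality gives $\liminf|v|_{2^*}^{2^*}\geq S^{N/2}$. Hence, by \eqref{hyp},
\begin{equation}\label{wsmall}
\limsup_n|w|_{2^*}^{2^*-2}<S .
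\end{equation}

{\bf Step 1: the positive part.} Testing \eqref{kato} for $w$ with $w^{1+2s}$, we get
\[
\frac{1+2s}{(1+s)^2}\,S\,|w^{1+s}|_{2^*}^2\leq\lambda\int_\Omega w^{2+2s}+|w|_{2^*}^{2^*-2}\,|w^{1+s}|_{2^*}^2 .
\]
For small $s>0$, \eqref{wsmall} shows that $w$ is bounded in $L^{(1+s)2^*}$. By Moser's iteration it is bounded in $L^\infty$. Together with $|w|_{2^*}\geq c$, this gives $|w|_q\geq c$ and $\int_\Omega w\delta\geq c$. In particular $a_n\to0$, by \eqref{hyp}.

The function $F:=\lambda w+w^{2^*-1}-a_nw^{q-1}$ is thus uniformly bounded, and $F\geq\lambda w/2$ for $n$ large. By elliptic estimates and \eqref{green}, $\omega:=\mathcal GF$ satisfies
\begin{equation}\label{omega}
\|\omega\|_{C^1(\overline\Omega)}\leq C,\qquad\omega\geq c\,\delta\quad\text{in }\Omega .
\end{equation}
Equation \eqref{abs} can now be written as
\begin{equation}\label{split}
u_n=\omega-h,\qquad h:=\mathcal Gf,\qquad f:=\lambda v+v^{2^*-1}-b_nv^{q-1}.
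\end{equation}

{\bf Step 2: the negative part is a bubble.} Since $|v|_q\to0$ and $|v|_{2^*}\geq c$, we have $\max v\to\infty$. Define $x_n$, $\eps\to0$ and the related quantities by
\[
v(x_n)=\max v=\eps^{-\frac{N-2}2},\qquad k:=\eps^{\frac{N-2}2},\qquad\delta_n:=\delta(x_n),\qquad\rho(x):=|x-x_n|,\qquad\tau:=b_n\eps^{1/4}.
\]
The function $V(y):=-k\,u_n(x_n+\eps y)$ solves
\[
-\Delta V=\lambda\eps^2V+|V|^{2^*-2}V-\tau(V^+)^{q-1}+a_n\eps^{1/4}(V^-)^{q-1}.
\]
Moreover $V\leq V(0)=1$, and $V^-\to0$ uniformly by Step 1. Evaluating the equation at $0$ gives $\tau\leq1+\lambda\eps^2$. So $V$ is uniformly bounded in $C^{1,1/2}$ up to the boundary. Since $\tau\int(V^+)^q=b_n|v|_q^q\to0$, it follows that $\tau\to0$.

Up to a subsequence, $V$ converges locally uniformly to a nontrivial nonnegative solution of $-\Delta U=U^{2^*-1}$ with finite energy, either in $\R^N$ or in a half-space with zero boundary values. The latter is impossible \cite{EL}. Hence $\eps=o(\delta_n)$ and, by \cite{CGS},
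\[
U(y)=\Big(1+\frac{|y|^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad\int_{\R^N}U^{2^*}=S^{N/2}.
\]

{\bf Step 3: a pointwise bound.} Let $z:=V^+$. We first show that $z\to U$ in $L^{2^*}(\R^N)$. Let $0\leq\chi\leq1$ vanish on $B_R$ and equal $1$ outside $B_{2R}$, with $|\nabla\chi|\leq C/R$. Testing the rescaled inequality \eqref{kato} with $\chi^2z$ gives
\[
S|\chi z|_{2^*}^2\leq\int|\nabla\chi|^2z^2+\lambda|v|_2^2+\Big(\int_{|y|>R}z^{2^*}\Big)^{2/N}|\chi z|_{2^*}^2 .
\]
By \eqref{hyp} and Step 2, there is $\theta<1$ such that, for all large $R$, the upper limit of the last bracket is at most $\theta S^{N/2}$. Therefore $\limsup_n|\chi z|_{2^*}^2\leq CR^{2-N}$, and the convergence follows.

The Green function of the coercive operator $-\Delta-\lambda$ is bounded by $C|x-y|^{2-N}$. So \eqref{kato} gives $z\leq CY$, where $Y\in\mathcal D^{1,2}(\R^N)$ solves $-\Delta Y=z^{2^*-1}$. The Kelvin transforms $\hat z$, $\hat Y$ satisfy
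\[
-\Delta\hat Y=\hat z^{\,2^*-1}\leq C\hat z^{\,2^*-2}\,\hat Y,\qquad\hat z\leq C\hat Y .
\]
Here $\hat Y$ is bounded in $\mathcal D^{1,2}$ and $\hat z$ converges in $L^{2^*}$. So $\hat z^{\,2^*-2}$ is uniformly small in $L^{N/2}$ on a small fixed ball around $0$. The iteration of Step 1, with a cut-off function, shows that $\hat Y$ is uniformly bounded near $0$. As $z\leq1$, we conclude that $z\leq CU$, that is,
\begin{equation}\label{pointwise}
v\leq Ck\,(\eps+\rho)^{2-N}.
\end{equation}
By the choice of $q$,
\begin{equation}\label{tails}
v^{2^*-1}\leq Ck\,\eps^{-N}(1+\rho/\eps)^{-N-2},\qquad b_nv^{q-1}\leq C\tau k\,\eps^{-N}(1+\rho/\eps)^{-N-3/2}.
\end{equation}
By dominated convergence, $k^{-1}\int_\Omega(v^{2^*-1}-b_nv^{q-1})\to\int_{\R^N}U^{2^*-1}$. Hence
\begin{equation}\label{mass}
\int_\Omega f\geq ck .
\end{equation}

{\bf Step 4: the size of the negative set.} By \eqref{pointwise} and \eqref{tails}, $|f|\leq Ck\rho^{-N}$ and $\int_\Omega|f|\leq Ck$. Integrating separately over $\{|x-y|<\rho(x)/2\}$ and its complement, we obtain the first of the estimates
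\begin{equation}\label{conv}
\int_\Omega\frac{|f(y)|}{|x-y|^{N-1}}\,dy\leq\frac{Ck}{\rho(x)^{N-1}},\qquad
\int_\Omega\frac{b_nv(y)^{q-1}}{|x-y|^{N-1}}\,dy\leq\frac{C\tau k}{\rho(x)^{N-1}}\qquad(x\in\overline\Omega).
\end{equation}
The second is proved in the same way. By \eqref{green},
\begin{equation}\label{hbound}
|h|\leq Ck\,\delta\,\rho^{1-N}\ \text{ in }\Omega,\qquad|\partial_\nu h|\leq Ck\,\rho^{1-N}\ \text{ on }\partial\Omega .
\end{equation}
On $\{v>0\}$ we have $h=\omega+v\geq c\delta$. So \eqref{hbound} gives
\[
\{v>0\}\subset B_{Cr}(x_n),\qquad r:=k^{\frac1{N-1}}\to0 .
\]
Set
\[
M:=k\delta_n+k^2\delta_n^{2-N}.
\]
Distinguishing the cases $\delta_n\geq r$ and $\delta_n\leq r$, we see that $M\geq kr=k^{N/(N-1)}$. On the other hand, \eqref{pointwise} bounds $|v|_2^2$ by $Ck^2r$ if $N=3$, by $Ck^2|\log k|$ if $N=4$, and by $Ck^{4/3}$ if $N=5$. In each case
\begin{equation}\label{L2}
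|v|_2^2=o(M).
\end{equation}
This is the point where $N\leq5$ is used. Moreover, by \eqref{pointwise} and \eqref{tails},
\begin{equation}\label{first}
\int_\Omega|f|\rho\leq Ck\eps+Ckr^3=o(M).
\end{equation}

{\bf Step 5: the Pohozaev identity.} Let $L:=(x-x_n)\cdot\nabla+\frac{N-2}2$. Since $-\Delta h=f$ and $h=0$ on $\partial\Omega$,
\[
\int_\Omega f\,Lh=-\mathcal B,\qquad\mathcal B:=\frac12\int_{\partial\Omega}(\partial_\nu h)^2\,(x-x_n)\cdot\nu .
\]
The function $f$ vanishes outside $\{v>0\}$, where $h=\omega+v$. An integration by parts gives
\[
\int_\Omega f\,Lv=-\lambda|v|_2^2+\Big(\frac Nq-\frac{N-2}2\Big)b_n|v|_q^q\geq-\lambda|v|_2^2 ,
\]
because $q<2^*$. Therefore
\begin{equation}\label{poho}
\lambda|v|_2^2\geq\int_\Omega f\,L\omega+\mathcal B .
\end{equation}
By \eqref{omega}, $L\omega=\frac{N-2}2\omega(x_n)+O(\rho)$ and $\omega(x_n)\geq c\delta_n$. So \eqref{mass} and \eqref{first} yield
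\begin{equation}\label{term1}
\int_\Omega f\,L\omega\geq ck\delta_n-o(M).
\end{equation}

It remains to estimate $\mathcal B$. Let $\bar x\in\partial\Omega$ be a point closest to $x_n$, so that $x_n=\bar x-\delta_n\nu(\bar x)$. For $x\in\partial\Omega$ we have $|x-\bar x|\leq2\rho(x)$. As $\partial\Omega$ is smooth,
\[
(x-x_n)\cdot\nu(x)=(x-\bar x)\cdot\nu(x)+\delta_n\,\nu(\bar x)\cdot\nu(x)\geq\delta_n-C\rho(x)^2 .
\]
Next let $x\in\partial\Omega\cap B_{2\delta_n}(x_n)$. By \eqref{green}, $-\partial_\nu G(x,y)\geq c\delta_n^{1-N}$ for $y\in B_\eps(x_n)$. Using Step 2 and the second estimate in \eqref{conv}, we get
\[
-\partial_\nu h(x)\geq c\,\delta_n^{1-N}\int_{B_\eps(x_n)}v^{2^*-1}-C\tau k\,\delta_n^{1-N}\geq ck\,\delta_n^{1-N}.
\]
This portion of $\partial\Omega$ has area at least $c\delta_n^{N-1}$. Together with \eqref{hbound}, this gives
\[
\mathcal B\geq ck^2\delta_n^{2-N}-Ck^2\int_{\partial\Omega}\rho^{4-2N}\geq ck^2\delta_n^{2-N}-Ck^2\delta_n^{3-N}\big(1+|\log\delta_n|\big).
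\]
The last term is $o(k^2\delta_n^{2-N})$ if $\delta_n\to0$, and it is $o(k\delta_n)$ if $\delta_n\geq c$. Passing to a subsequence, we conclude that
\begin{equation}\label{term2}
\mathcal B\geq ck^2\delta_n^{2-N}-o(M).
\end{equation}
Inserting \eqref{L2}, \eqref{term1} and \eqref{term2} in \eqref{poho}, we obtain $o(M)\geq cM$, a contradiction.
\end{proof}

\subsection{A penalized minimax problem}

\begin{prop}\label{prop:minimax}
If $N=4$ or $N=5$, then \eqref{BN} has a sign-changing solution $u$ with $I(u)<2\ell$.
\end{prop}
\begin{proof}[\bf Proof]
Write $Q:=Q_\lambda$, and let $\Sigma$ be the unit sphere of $(H^1_0(\Omega),\|\cdot\|_\lambda)$.

{\bf Step 1: an odd family below the two-bubble level.} This construction is in the spirit of Clapp and Weth \cite{CW}. We may assume that $B_{2s}(0)\subset\Omega$ for some $s>0$. By \cite{BN} there is $0\leq\varphi\in C_c^\infty(B_s(0))$ with $Q(\varphi)<S$. For $\xi$ in the closed unit disc of $\R^2\subset\R^N$, set
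\[
x_\xi:=\frac{2s\xi}{\max\{1,2|\xi|\}},\qquad\sigma_0(\xi):=\varphi(\cdot-x_\xi)-(2|\xi|-1)^+\,\varphi(\cdot+x_\xi).
\]
The two terms have disjoint supports. By H\"older's inequality,
\[
Q(\sigma_0(\xi))\leq E:=2^{2/N}Q(\varphi)<2^{2/N}S .
\]
The map $\sigma_0$ is odd on the unit circle. Identifying the disc with a hemisphere, extending oddly and normalizing, we see that
\[
\mathcal F:=\{\sigma\in C(\mathbb S^2,\Sigma):\ \sigma\text{ is odd and }Q\circ\sigma\leq E\}\neq\emptyset .
\]

{\bf Step 2: the penalized level.} For $\kappa\in(0,1)$ define
\[
\psi(t):=\log(t/\kappa)+1-t/\kappa\quad\text{if }0<t\leq\kappa,\qquad\psi(t):=0\quad\text{if }t\geq\kappa,\qquad\psi(0):=-\infty .
\]
Then $\psi\in C^1(0,\infty)$, $\psi\leq0$ and $0\leq t\psi'(t)\leq1$. Set
\[
m_\pm(u):=\frac{|u^\pm|_q^q}{|u|_{2^*}^q},\qquad\Psi(u):=Q(u)+\kappa\psi(m_+(u))+\kappa\psi(m_-(u)),\qquad c_\kappa:=\inf_{\sigma\in\mathcal F}\max_{\mathbb S^2}\Psi\circ\sigma .
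\]
The functional $\Psi$ is even and homogeneous of degree $0$. It is continuous with values in $[-\infty,\infty)$, and of class $C^1$ on the open set of sign-changing functions.

Clearly $c_\kappa\leq E$. We claim that $c_\kappa>-\infty$. By the Borsuk--Ulam theorem, the image of each $\sigma\in\mathcal F$ contains a function $u$ with $|u^+|_{2^*}=|u^-|_{2^*}$ and $m_+(u)=m_-(u)$. Applying Sobolev's inequality to $u^+$ and $u^-$, we get
\[
E\geq Q(u)\geq2^{2/N}S-\lambda\,|u|_2^2/|u|_{2^*}^2 .
\]
Hence $m_+(u)=m_-(u)\geq c>0$, with $c$ independent of $\sigma$. The claim follows.

{\bf Step 3: almost critical points.} Let $X_\eta:=\{u\in\Sigma:\ Q(u)\leq E,\ |\Psi(u)-c_\kappa|\leq\eta\}$. We claim that there are $u_n\in X_{1/n}$ and $t_n\in[0,1]$ such that
\begin{equation}\label{PS}
t_n\Psi'(u_n)+(1-t_n)Q'(u_n)\to0 .
\end{equation}
Otherwise there is $\eta>0$ such that, for every $u\in X_\eta$, the segment joining $\nabla\Psi(u)$ and $\nabla Q(u)$ has distance at least $2\eta$ from $0$. Both gradients are tangent to $\Sigma$, by homogeneity. The unit vector in the direction of the point of least norm of the segment has scalar product at least $2\eta$ with each of them.

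A partition of unity and a cut-off now give an odd, locally Lipschitz tangent field $W$ on $\Sigma$ with the following properties. It satisfies $\|W\|_\lambda\leq1$ and is supported in the set of sign-changing functions. On that set $Q'W\geq0$ and $\Psi'W\geq0$, and on $X_\eta$ we have $\Psi'W\geq\eta$. The flow of $-W$ preserves the class $\mathcal F$. In time $2$ it maps $\{Q\leq E,\ \Psi\leq c_\kappa+\eta\}$ into $\{\Psi\leq c_\kappa-\eta\}$. This contradicts the definition of $c_\kappa$, and proves \eqref{PS}.

{\bf Step 4: passing to the limit.} We renormalize so that $|u_n|_{2^*}=1$. This multiplies $u_n$ by factors bounded above and away from $0$, so \eqref{PS} still holds. It reads
\[
-\Delta u_n-\lambda u_n-\alpha_n|u_n|^{2^*-2}u_n+\tau_n^+(u_n^+)^{q-1}-\tau_n^-(u_n^-)^{q-1}\to0\quad\text{in }H^{-1}(\Omega),
\]
where
\[
\tau_n^\pm:=\frac q2\,t_n\,\kappa\,\psi'(m_\pm(u_n)),\qquad\alpha_n:=Q(u_n)+\tau_n^+m_+(u_n)+\tau_n^-m_-(u_n).
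\]
We have $0\leq\tau_n^\pm m_\pm(u_n)\leq q\kappa/2$, so $\alpha_n\in[S_\lambda,E+q\kappa]$. Since $\kappa\psi(m_\pm(u_n))\geq c_\kappa-1-E$, the numbers $m_\pm(u_n)$ stay away from $0$, and $\tau_n^\pm$ are bounded.

Up to a subsequence, $\alpha_n\to\alpha$, $\tau_n^\pm\to\tau^\pm$, and $u_n\to u$ weakly in $H^1_0(\Omega)$ and strongly in $L^q(\Omega)$. Thus $|u^\pm|_q^q=\lim m_\pm(u_n)>0$, and $\tau^\pm=0$ unless $|u^\pm|_q^q<\kappa$. It follows that $u_\kappa:=\alpha^{1/(2^*-2)}u$ is a sign-changing solution of \eqref{abs}, with coefficients
\[
a_\kappa:=\tau^+\alpha^{\frac{2-q}{2^*-2}},\qquad b_\kappa:=\tau^-\alpha^{\frac{2-q}{2^*-2}} .
\]
With $C$ independent of $\kappa$, it satisfies
\[
\int_\Omega|u_\kappa|^{2^*}\leq(E+q\kappa)^{N/2},\qquad a_\kappa|u_\kappa^+|_q^q+b_\kappa|u_\kappa^-|_q^q\leq C\kappa ,
\]
and
\begin{equation}\label{alt}
\text{either }\ a_\kappa=b_\kappa=0,\qquad\text{or }\ \min\big\{|u_\kappa^+|_q^q,\,|u_\kappa^-|_q^q\big\}\leq C\kappa .
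\end{equation}

{\bf Step 5: removing the penalization.} Since $E^{N/2}<2S^{N/2}$, Proposition \ref{prop:compact} applies to $u_\kappa$ along any sequence $\kappa\to0$. It excludes the second alternative in \eqref{alt} for small $\kappa$. Then $u_\kappa$ solves \eqref{BN}, and $I(u_\kappa)=\frac1N\int_\Omega|u_\kappa|^{2^*}<2\ell$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{thm:existence}]
Suppose that $c_{\rm sc}<2\ell$; for $N=4,5$ this holds by Proposition \ref{prop:minimax}. Let $u_n$ be sign-changing solutions of \eqref{BN} with $I(u_n)=\frac1N|u_n|_{2^*}^{2^*}\to c_{\rm sc}$. They are bounded in $H^1_0(\Omega)$. Up to a subsequence, they converge weakly in $H^1_0(\Omega)$ and strongly in $L^q(\Omega)$ to a solution $u$. By Proposition \ref{prop:compact} with $a_n=b_n=0$, the function $u$ changes sign. By Fatou's lemma, $I(u)\leq c_{\rm sc}$. So $u$ is a least energy sign-changing solution.

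It remains to check that $c_{\rm sc}<2\ell$ when $\Omega=B\subset\R^3$ and $\lambda$ is close to $\Lambda=\pi^2$. The half-ball $B^+$ has first eigenvalue larger than $\pi^2$, and it contains a ball $B'$ of radius $1/2$, with center $x'$. Choose a smooth domain $\Omega'$ with $B'\subsetneq\Omega'\subset B^+$. The Green function of $-\Delta-\pi^2$ in $B'$ with pole $x'$ is
\[
\frac{\cos(\pi|x-x'|)}{4\pi|x-x'|},
\]
and its regular part vanishes at $x'$. By the strong maximum principle, the regular part of the corresponding Green function of $\Omega'$ is positive at $x'$. By the positive mass criterion \cite{D}, this implies that the infimum of $Q_{\pi^2}$ on $H^1_0(\Omega')$ is smaller than $S$.

Hence the infimum of $Q_\lambda$ on $H^1_0(B^+)$ is smaller than $S$ for $\lambda$ close to $\pi^2$. It is then achieved \cite{BN}, and gives a positive solution in $B^+$ with energy smaller than $\ell$. Its odd extension is a sign-changing solution in $B$ with energy smaller than $2\ell$.
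\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} F.~V. Atkinson, H. Br\'ezis, L.~A. Peletier, Nodal solutions of elliptic equations with critical Sobolev exponents, \emph{J. Differential Equations} 85 (1990), 151--170.

\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BK} H. Br\'ezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{BN} H. Br\'ezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.

\bibitem{CSS} G. Cerami, S. Solimini, M. Struwe, Some existence results for superlinear elliptic boundary value problems involving critical exponents, \emph{J. Funct. Anal.} 69 (1986), 289--306.

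\bibitem{CP} H. Cheikh Ali, B. Premoselli, Compactness results for sign-changing solutions of critical nonlinear elliptic equations of low energy, arXiv:2412.00817.

\bibitem{CP2} H. Cheikh Ali, B. Premoselli, Least-energy solutions of the Br\'ezis--Nirenberg problem in the non-coercive case in dimension $3$, arXiv:2509.19145.

\bibitem{CZ1} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 515--551.

\bibitem{CZ2} Z. Chen, W. Zou, Positive least energy solutions and phase separation for coupled Schr\"odinger equations with critical exponent: higher dimensional case, \emph{Calc. Var. Partial Differential Equations} 52 (2015), 423--467.

\bibitem{CS} M. Clapp, A. Szulkin, A simple variational approach to weakly coupled competitive elliptic systems, \emph{NoDEA Nonlinear Differential Equations Appl.} 26 (2019), Paper No. 26.

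\bibitem{CW} M. Clapp, T. Weth, Multiple solutions for the Brezis--Nirenberg problem, \emph{Adv. Differential Equations} 10 (2005), 463--480.

\bibitem{DJ} J. Dolbeault, G. Jankowiak, Sobolev and Hardy--Littlewood--Sobolev inequalities, \emph{J. Differential Equations} 257 (2014), 1689--1720.

\bibitem{D} O. Druet, Elliptic equations with critical Sobolev exponents in dimension $3$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002), 125--142.

\bibitem{EL} M.~J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982), 1--14.

\bibitem{FKK} R.~L. Frank, T. K\"onig, H. Kova\v r\'ik, Energy asymptotics in the Brezis--Nirenberg problem: the higher-dimensional case, \emph{Math. Eng.} 2 (2020), 119--140; arXiv:1910.11036.

\bibitem{HLWW} R. He, X. Liu, J. Wei, Y. Wu, A refined blow-up analysis of the Brezis--Nirenberg equation and its application: the one-bubble case for $N\geq4$, arXiv:2607.11132.

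\bibitem{IP} A. Iacopetti, F. Pacella, A nonexistence result for sign-changing solutions of the Brezis--Nirenberg problem in low dimensions, \emph{J. Differential Equations} 258 (2015), 4180--4208.

\bibitem{PV} B. Premoselli, J. V\'etois, Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in dimensions $3$ to $10$, preprint, 2024.

\bibitem{RW} P. Roselli, M. Willem, Least energy nodal solutions of the Brezis--Nirenberg problem in dimension $N=5$, \emph{Commun. Contemp. Math.} 11 (2009), 59--69.

\bibitem{SWW} A. Szulkin, T. Weth, M. Willem, Ground state solutions for a semilinear problem with critical exponent, \emph{Differential Integral Equations} 22 (2009), 913--926.

\bibitem{T} F. Takahashi, On the location of blow up points of least energy solutions to the Brezis--Nirenberg equation, \emph{Funkcial. Ekvac.} 47 (2004), 145--166.

\bibitem{TVY} H. Tavares, G. Verzini, J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.

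\bibitem{TYZ} H. Tavares, S. You, W. Zou, Least energy positive solutions of critical Schr\"odinger systems with mixed competition and cooperation terms: the higher dimensional case, \emph{J. Funct. Anal.} 283 (2022), 109497; arXiv:2109.14753.

\bibitem{Wu} Y. Wu, On a $K$-component elliptic system with the Sobolev critical exponent in high dimensions: the repulsive case, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 151.

\bibitem{Z} Z. Zhao, Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge, \emph{J. Math. Anal. Appl.} 116 (1986), 309--334.

\end{thebibliography}
\end{document}
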